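# Gerth's conjecture with a power-of-logarithm error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell$ be an odd prime. We prove unconditionally that the $\ell^\infty$-class groups of cyclic degree $\ell$ fields of conductor at most $X$ follow Gerth's distribution, with total variation error $O((\log X)^{-1/30})$. The best previous rate, due to Smith, was $\exp(-c\sqrt{\log\log\log X})$.

## 1. Introduction

Fix an odd prime $\ell$. Implied constants depend only on $\ell$. Let $\zeta$ be a primitive $\ell$-th root of unity, $R=\mathbb Z_\ell[\zeta]$ and $\lambda=\zeta-1$. For $K/\mathbb Q$ cyclic of degree $\ell$, an isomorphism $\mathrm{Gal}(K/\mathbb Q)\cong\langle\zeta\rangle$ makes
$$H(K)=\lambda\,\mathrm{Cl}(K)[\ell^\infty]$$
a finite $R$-module, whose isomorphism class does not depend on the choice. Gerth's conjecture says that $H(K)$ has the distribution
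$$\mu(H)=\frac{\prod_{i\ge2}(1-\ell^{-i})}{|H|\,|\mathrm{Aut}_R(H)|}.$$

The *height* of $K$ may be taken to be either the radical of its discriminant or its conductor. The latter gives the ordering by discriminant. Let $N(X)$ count the fields of height at most $X$, and let $N_r(X)$ count those with exactly $r$ ramified primes. Write $N(X;H)$ and $N_r(X;H)$ for the counts with the extra condition $H(K)\cong H$.

**Previous results.** Gerth [Ge] and Klys [Kl] studied $H(K)[\lambda]$. Koymans and Pagano [KP], using Smith's method [S0], proved under GRH that $N(X;H)/N(X)\to\mu(H)$. Their error at the $m$-th layer is $(\log\log X)^{-c/(m^2(\ell^2+\ell)^m)}$. Smith [S1, Theorem 1.12] removed GRH and allowed any base number field not containing $\mu_{2\ell}$. The general theorem behind this result [S2, Theorem 2.14] has total variation error
$$\exp\big(-c(\log\log\log X)^{1/2}\big).$$
To my knowledge this is the best known rate, also over $\mathbb Q$.

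**New results.** Put
$$\Delta_r(X)=\sum_H\big|N_r(X;H)-\mu(H)N_r(X)\big|,$$
where $H$ runs over the isomorphism classes of finite $R$-modules.

**Theorem 1.** *Unconditionally, for $X\ge\ell^2$,*
$$\sum_{r\ge1}\Delta_r(X)\ll \frac{X}{(\log X)^{1/30}}.\tag{1.1}$$
*In particular, since $N(X)\asymp X$,*
$$\sum_H\left|\frac{N(X;H)}{N(X)}-\mu(H)\right|\ll(\log X)^{-1/30}.$$

**Theorem 2.** *Uniformly for $1\le r\le2\log\log X$, we have $\Delta_r(X)\ll e^{-r/60}N_r(X)$.*

The bound (1.1) is optimal apart from the value of the exponent. Indeed, $H(K)=0$ when $r=1$, so $\Delta_1(X)\gg X/\log X$. Theorem 1 also shows that every $H$ occurs for a field of conductor at most $\exp\big(O((|H|\,|\mathrm{Aut}_R H|)^{30})\big)$. We work only over $\mathbb Q$, the setting of [KP].

**Method and credit.** The framework of boxes of primes, successive pairings, identities on cubes and governing cocycles is Smith's [S0, S1]. Repeated Cauchy–Schwarz was used in this context by Koymans and Smith [KS]. It was used on higher-dimensional cubes by Koymans, Pagano and Shusterman [KPS], who credit Smith for that extension. Two further ideas give a power of $\log X$.

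First, we condition on all the linear algebra of the lower layers, which we call the *type*. There are many types, but our character sum estimates can afford this. It makes the cube identities short enough to prove from scratch.

Second, [S0] and [KP] select primes at which the kernel vectors of the Rédei matrix have prescribed coordinates. Such primes need not exist when the kernel is large. We instead apply one more Cauchy–Schwarz inequality, duplicating the largest primes. This cancels every term of the cube identity except one. The remaining term is controlled by Hecke characters of fields of degree $\ell^{O(k)}$, so we can treat layers $k$ up to a constant times $\log\log X$.

## 2. Preliminaries

Write $G=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, $R_k=R/\lambda^k$, $\mathbb F=R_1=\mathbb F_\ell$ and $e(a)=\exp(2\pi ia/\ell)$. For each prime $p$, fix a decomposition group $D_p$, its inertia group $I_p$, and a Frobenius element $\varphi_p\in D_p$. All cocycles are continuous. We use three standard facts.

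**(G1)** If $G$ acts on a finite abelian $\ell$-group through an $\ell$-group, then a cocycle vanishing on every $I_p$ is zero. Indeed, it factors through a finite $\ell$-group, and its zero set is a subgroup. A proper subgroup would lie in a normal subgroup of index $\ell$, giving an unramified extension of $\mathbb Q$.

**(G2)** Given homomorphisms $D_p\to\mathbb F$, almost all unramified, some homomorphism $G\to\mathbb F$ agrees with them on every $I_p$ (Kronecker–Weber).

**(G3)** The map $H^2(G,\mathbb F)\to\prod_pH^2(D_p,\mathbb F)$ is injective. This follows by restricting to $\mathbb Q(\zeta)$ and using the Brauer–Hasse–Noether theorem.

**The measure $\mu$.** A finite module $H$ is determined by the ranks $n_k=\dim\lambda^{k-1}H/\lambda^kH$. Put $\gamma_n=\prod_{i=1}^n(1-\ell^{-i})$. By [KP, Proposition 14.1], under $\mu$ the sequence $(n_k)$ is a Markov chain with
$$\mu(n_1=n)=\frac{\gamma_\infty}{\ell^{n(n+1)}\gamma_n\gamma_{n+1}}.\tag{2.1}$$
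Its transition probability $P(j\mid n)$ is the probability that a uniform $(n+1)\times n$ matrix over $\mathbb F$ has kernel of dimension $j$. Thus
$$\mathbb E(\ell^{n_{k+1}}-1\mid n_k=n)=\ell^{-n-1}(\ell^n-1)\le\ell^{-2}(\ell^n-1),$$
and so
$$\mu(n_k>0)\ll\ell^{-2k}.\tag{2.2}$$

**Box norms.** For a function $f$ on $\{0,1\}^I$, put $\partial_If=\sum_\varepsilon(-1)^{|I|-|\varepsilon|}f(\varepsilon)$. Given $x^0,x^1$ in a product of finite sets $\prod_{i\in I}\Omega_i$, put $x^\varepsilon=(x_i^{\varepsilon_i})_i$. The box norm of a complex function $g$ on this product is defined by
$$\|g\|_\square^{2^{|I|}}=\mathbb E_{x^0,x^1}\prod_\varepsilon\mathcal C^{|I|-|\varepsilon|}g(x^\varepsilon),$$
where $\mathcal C$ is complex conjugation. If $|h_i|\le1$ and $h_i$ does not depend on the $i$-th coordinate, then $|I|$ applications of Cauchy–Schwarz give the standard inequality
$$\Big|\mathbb E\,g\prod_{i\in I}h_i\Big|\le\|g\|_\square.\tag{2.3}$$

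## 3. Class groups and cocycles

A *marked prime* is a character $x:G\to\langle\zeta\rangle$ ramified at exactly one prime $p(x)$. There are $\ell-1$ of these for each $p\equiv0,1\pmod\ell$, and none for other $p$. Write $x=\zeta^{\bar x}$ with $\bar x:G\to\mathbb F$.

Fix a tuple $x=(x_1,\dots,x_r)$ of marked primes with distinct $p_i=p(x_i)$. Let $S=\{p_1,\dots,p_r\}$ and $\chi=x_1\cdots x_r$. Let $K$ be the field cut out by $\chi$, and let $n_k$ be the ranks of $H(K)$. The function
$$c=(\chi-1)/\lambda:G\to R(\chi)$$
is a cocycle, and it takes a unit value on each $I_{p_i}$.

Let $V_k\subseteq R_k^r$ consist of the $v$ for which some cocycle $G\to R_k(\chi)$ vanishes on $I_p$ for all $p\notin S$ and equals $v_ic$ on $D_{p_i}$ for all $i$. Set $V_0=0$. For $k\ge1$, let $U_k\subseteq\mathbb F^r$ be the reduction of $V_k$ modulo $\lambda$. It contains $\mathbf 1=(1,\dots,1)$.

**Lemma 3.1.** $\dim U_k=n_k+1$.

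*Proof.* Let $R_\infty=\mathrm{Frac}(R)/R$, with $G$ acting by $\chi$. Since $R_\infty$ is divisible, its coboundaries are the maps $vc$ with $v\in R_\infty$, and $H^1(\mathrm{Gal}(K/\mathbb Q),R_\infty)=0$. Let $Z$ be the module of cocycles $G\to R_\infty$ that vanish on $I_p$ for $p\notin S$ and are coboundaries on each $D_{p_i}$. By (G1), $Z[\lambda^k]\cong V_k$.

Restriction to $G_K$ embeds $Z/R_\infty c$ in the group of equivariant homomorphisms $\rho:G_K\to R_\infty$ that are unramified and trivial on the decomposition groups above $S$.

Every such $\rho$ arises. If $K'/K$ is the field cut out by $\rho$, then the image of each $D_{p_i}$ in $\mathrm{Gal}(K'/\mathbb Q)$ is a complement to $\mathrm{Gal}(K'/K)$. Fix one complement. For $\tau$ in it and $\sigma\in\mathrm{Gal}(K'/K)$, put $\psi(\sigma\tau)=\rho(\sigma)$. This is a cocycle, and it lies in $Z$ by the vanishing of $H^1$ above.

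The ramified primes generate $\mathrm{Cl}(K)[\lambda]$ [KP, §3.1], and the quotient of $\mathrm{Cl}(K)[\ell^\infty]$ by this subgroup is isomorphic to $H(K)$. Class field theory therefore gives $Z/R_\infty c\cong\mathrm{Hom}_R(H(K),R_\infty)$. The divisible submodule $R_\infty c$ is a direct summand, so
$$V_k\cong R_k\oplus\mathrm{Hom}_R(H(K),R_k).$$
The lemma follows since $U_k\cong\lambda^{k-1}V_k$. ∎

For $k\ge0$, let $\widetilde V_k\subseteq R_{k+1}^r$ be the preimage of $V_k$.

**Lemma 3.2.** *For $v\in\widetilde V_k$ there is a unique cocycle $\psi_v:G\to R_{k+1}(\chi)$ that vanishes on $I_p$ for $p\notin S$ and equals $v_ic$ on each $I_{p_i}$. The formula*
$$\psi_v(\varphi_{p_i})=v_ic(\varphi_{p_i})+\lambda^ko_k(v)_i\tag{3.1}$$
*defines an $R$-linear map $o_k:\widetilde V_k\to\mathbb F^r$ with kernel $V_{k+1}$.*

*Proof.* The cocycle attached to $v\bmod\lambda^k$ lifts locally to $R_{k+1}(\chi)$. At $p_i$ take the lift $v_ic$. At $p\notin S$ take an unramified lift, which exists because $D_p/I_p\cong\widehat{\mathbb Z}$. By (G3) there is a global lift. It differs from the local lifts by homomorphisms $D_p\to\lambda^kR_{k+1}\cong\mathbb F$, so by (G2) we can make it agree with them on inertia. Uniqueness, and hence linearity, follow from (G1).

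On $D_{p_i}$, the difference $\psi_v-v_ic$ is an unramified homomorphism to $\lambda^kR_{k+1}$. It vanishes exactly when $o_k(v)_i=0$. ∎

For $k=0$ we have $\psi_v=\sum v_j\bar x_j$. Hence $o_0(v)=Mv$, where $M$ is the Rédei matrix:
$$M_{ij}=\bar x_j(\varphi_{p_i})\quad(i\ne j),\qquad M\mathbf 1=0.$$
For $k\ge1$, let $W_k=(\mathrm{im}\,o_{k-1})^\perp\subseteq\mathbb F^r$. Thus $W_1$ and $U_1$ are the left and right kernels of $M$.

**Lemma 3.3.** *For $k\ge1$, the formula*
$$\langle w,\,v\bmod\lambda\rangle_k=w\cdot o_k(v)\qquad(w\in W_k,\ v\in\widetilde V_k)$$
*defines a pairing $W_k\times U_k\to\mathbb F$ with left kernel $W_{k+1}$ and right kernel $U_{k+1}$. Moreover, $\dim W_k=n_k+1$.*

*Proof.* If $v\in\widetilde V_{k-1}$, the cocycle $\lambda\psi_v$ shows that $\lambda v\in\widetilde V_k$ and $o_k(\lambda v)=o_{k-1}(v)$. Conversely, suppose $v\in R_k^r$ and $\lambda v\in\widetilde V_k$. Then $\psi_{\lambda v}$ is divisible by $\lambda$ by (G1), and dividing shows that $v\in\widetilde V_{k-1}$.

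So $o_k$ maps the kernel of $\widetilde V_k\to U_k$ onto $\mathrm{im}\,o_{k-1}$. It therefore induces a map $U_k\to\mathbb F^r/\mathrm{im}\,o_{k-1}$ with kernel $U_{k+1}$ and cokernel $\mathbb F^r/\mathrm{im}\,o_k$. This proves the first claim. Since $M$ is square, induction gives $\dim W_k=\dim U_k$. ∎

The pairing on $W_k\times(U_k/\mathbb F\mathbf 1)$ is thus an $(n_k+1)\times n_k$ matrix with kernel of dimension $n_{k+1}$.

The *$k$-type* of $x$ is the tuple of maps $(o_0,\dots,o_{k-1})$, together with their domains. It determines $M$, $\widetilde V_k$, $U_k$, $W_k$ and $n_1,\dots,n_k$. The graph of $o_j$ is generated by $r$ elements of $R_{j+1}^r\times\mathbb F^r$. Hence
$$\text{there are at most }\ell^{k(k+1)r^2}\ k\text{-types}.\tag{3.2}$$

## 4. Cubes

Let $J$ be a finite set and let $y^0,y^1$ be $J$-tuples of marked primes. Put $\eta_j=\bar y_j^1-\bar y_j^0$ and
$$\bar\Lambda=\mathbb F[t_j:j\in J]/(t_j^2:j\in J),\qquad Q=\mathrm{Hom}_{\mathbb F}(\bar\Lambda,\mathbb F).$$
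The monomials $t_{J'}=\prod_{j\in J'}t_j$, for $J'\subseteq J$, form a basis of $\bar\Lambda$. Let $t_{J'}^*$ be the dual basis of the $\bar\Lambda$-module $Q$. Let $g\in G$ act on $Q$ as multiplication by $\prod_j(1+\eta_j(g)t_j)$.

For $u\in\mathbb F^J$, a *governing cocycle* for $(y^0,y^1,u)$ is a cocycle $\Phi:G\to Q$ such that
$$\Phi(\tau)=\sum_{j\in J}u_j\eta_j(\tau)\,t^*_{J\setminus\{j\}}\qquad\text{for all }p\text{ and all }\tau\in I_p.\tag{4.1}$$
By (G1) it is unique if it exists. In particular it depends linearly on $u$.

Call $g$ *central for* $\Phi$ if all $\eta_j(g)=0$ and $\Phi(g)\in\mathbb Ft_\emptyset^*$. Define
$$\Theta_\Phi(g)=\begin{cases}e(\Phi(g)(1))&\text{if }g\text{ is central for }\Phi,\\0&\text{otherwise.}\end{cases}$$
The homomorphism $(\Phi,\eta):G\to Q\rtimes\mathbb F^J$ is unramified outside the primes of $y^0$ and $y^1$. The subgroup $\mathbb Ft^*_\emptyset$ is central in $Q\rtimes\mathbb F^J$. So $\Theta_\Phi$ is a class function factoring through this homomorphism.

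For $I\subseteq\{1,\dots,r\}$, an *$I$-cube* is a family of tuples $x^\varepsilon$ as in §3, indexed by $\varepsilon\in\{0,1\}^I$. The $i$-th coordinate is $x_i^{\varepsilon_i}$ for $i\in I$, and is a fixed $x_i$ for $i\notin I$. We allow $p(x_i^0)=p(x_i^1)$.

**Lemma 4.1.** *Consider a $J$-cube with $|J|=k+1\ge1$. Suppose that one vector $v$ lies in $\widetilde V_k$ at every vertex, and put $u=v\bmod\lambda$. Then the governing cocycle $\Phi$ for $(x_J^0,x_J^1,u|_J)$ exists, and for $i\notin J$,*
$$\partial_J\,o_k(v)_i=\Phi(\varphi_{p_i})(1)-u_i\prod_{j\in J}\eta_j(\varphi_{p_i}).\tag{4.2}$$
*If $M$ is the same at all vertices, then $\varphi_{p_i}$ is central for $\Phi$.*

*Proof.* Regard $t_j$ as the $R$-valued function $\lambda\varepsilon_j$ on $\{0,1\}^J$. Since $t_j^2=\lambda t_j$, the free $R$-module $\Lambda$ spanned by the $t_{J'}$ is a ring, and $\Lambda/\lambda\Lambda=\bar\Lambda$. We have $\partial_Jt_J=\lambda^{k+1}$, and $\partial_Jt_{J'}=0$ for $J'\ne J$. As a function of $\varepsilon$,
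$$\chi^\varepsilon(g)=\chi^0(g)\prod_{j\in J}\Big(1+\frac{\zeta^{\eta_j(g)}-1}{\lambda}\,t_j\Big).\tag{4.3}$$
This lies in $\Lambda$ and reduces to $\prod_j(1+\eta_j(g)t_j)$.

Let $\psi^\varepsilon$ be the cocycle $\psi_v$ at the vertex $\varepsilon$. Define
$$\Psi(g)(f)=\partial_J\big(f(\varepsilon)\psi^\varepsilon(g)\big)\qquad(f\in\Lambda).$$
Then $\Psi$ is a cocycle with values in $\mathrm{Hom}_R(\Lambda,R_{k+1})$, where $g$ acts as multiplication by (4.3).

Let $\tau\in I_p$. At each vertex, $\psi_v(\tau)=\sum_iv_i(x_i(\tau)-1)/\lambda$, since at most one $x_i$ is ramified at $p$. Hence
$$\psi^\varepsilon(\tau)=b+\sum_{j\in J}b_j\varepsilon_j,\qquad b_j\equiv u_j\eta_j(\tau)\pmod\lambda,$$
with $b$ and $b_j$ independent of $\varepsilon$. In $R_{k+1}$ every $\partial_Jt_{J'}$ is zero. Also $\partial_J(\varepsilon_jt_{J'})$ is $\lambda^k$ if $J'=J\setminus\{j\}$, and is zero otherwise. So $\Psi(\tau)$ is $\lambda^k$ times the right side of (4.1).

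By (G1), $\lambda\Psi=0$. Hence $\Psi=\lambda^k\Phi$, where $\Phi$ is the governing cocycle. By (4.3),
$$\partial_Jc^\varepsilon(g)\equiv\lambda^k\prod_j\eta_j(g)\pmod{\lambda^{k+1}}.$$
Applying $\partial_J$ to (3.1) now gives (4.2).

Finally, suppose $M$ is constant. Then all $\eta_j(\varphi_{p_i})=0$, so $c^\varepsilon(\varphi_{p_i})$ is constant. For $J'\neq\emptyset$ the values of $t_{J'}$ are divisible by $\lambda$. So (3.1) gives
$$\Psi(\varphi_{p_i})(t_{J'})=v_ic^0(\varphi_{p_i})\,\partial_Jt_{J'}=0.\qquad∎$$

**Lemma 4.2.** *Consider an $I$-cube with $|I|=k+2$ and $k\ge1$.*

*(a) If all vertices but one have the same $k$-type, then the remaining vertex has that type too.*

*(b) Suppose all vertices have the same $k$-type. Let $u\in U_k$ and $w\in W_k$. For each $i\in I$, the governing cocycle $\Phi_{i,u}$ for $(x^0_{I\setminus i},x^1_{I\setminus i},u|_{I\setminus i})$ exists, and $\varphi_{p(x_i^0)}$ and $\varphi_{p(x_i^1)}$ are central for it. Moreover,*
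$$\partial_I\langle w,u\rangle_k=\sum_{i\in I}w_is_i(u),\qquad s_i(u)=\Phi_{i,u}(\varphi_{p(x_i^1)})(1)-\Phi_{i,u}(\varphi_{p(x_i^0)})(1).$$
*The quantity $s_i(u)$ is linear in $u$ and does not depend on the marked primes in positions outside $I$.*

*Proof.* Suppose that $v\in\widetilde V_j$ at every vertex and that $|I\setminus\{i\}|\ge j+2$. We claim that
$$\partial_I\,o_j(v)_i=0.\tag{4.4}$$
Choose $J\subset I\setminus\{i\}$ of size $j+1$, and choose $m\in I\setminus(J\cup\{i\})$. By (4.2), $\partial_Jo_j(v)_i$ does not depend on $\varepsilon_m$. This proves (4.4).

For (a), we show by induction on $j<k$ that $o_j$ is the same at all vertices. Its domain is the same everywhere, by the inductive hypothesis or because $j=0$. Then (4.4) holds for all $i$, and it forces the value at the last vertex to be the common value at the others.

For (b), choose one lift $v\in\widetilde V_k$ of $u$ for all vertices. By (4.4), $\partial_Io_k(v)_i=0$ for $i\notin I$. For $i\in I$, Lemma 4.1 on the faces $\varepsilon_i=0$ and $\varepsilon_i=1$ gives $\partial_Io_k(v)_i=s_i(u)$. The last assertion follows from the uniqueness of governing cocycles. ∎

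## 5. Boxes and a multilinear estimate

From now on $X$ is large in terms of $\ell$. Put
$$L=\log\log X,\qquad\delta=(\log X)^{-5},\qquad T_0=\exp(e^{0.025L}).$$
A quantity is *negligible* if it is $O(\exp(-(\log X)^{c_0}))$ for some $c_0=c_0(\ell)>0$. This property is preserved by taking square roots and by multiplying by $\exp(L^{O(1)})$.

Call a prime *small* if it is at most $T_0$. Divide the remaining primes into intervals $(T,(1+\delta)T]$ with $T=T_0(1+\delta)^m$, $m\ge0$. A *box* is a product $\Omega=\Omega_1\times\dots\times\Omega_r$ with $r\le2L$, in which each $\Omega_i$ is one of the following:

- a single marked small prime;
- the set of all marked primes in one interval $(T_i,(1+\delta)T_i]$ with $T_i<X$, in which case we call $i$ *large*.

The small primes and the intervals must be distinct and in increasing order. We give $\Omega$ the uniform probability measure. For large $i$, the prime number theorem in progressions gives
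$$|\Omega_i|\gg T_i(\log X)^{-6}.\tag{5.1}$$
Define three disjoint sets of large indices:
$$\begin{aligned}A&=\{i:\log\log T_i\le0.08L\},\\ B&=\{i:0.27L\le\log\log T_i<0.36L\},\\ C&=\{i:\log\log T_i\ge0.36L\}.\end{aligned}$$

**Lemma 5.1.** *Let $E/\mathbb Q(\zeta)$ be abelian of $\ell$-power degree, possibly trivial. Let $\xi$ be a character of $G_E$ of order $\ell$. Let $n$ and $d$ be the absolute degree and absolute discriminant of the field $E_\xi$ it cuts out. If $\log T\ge10n(\log d)^2$, then*
$$\sum_{T<N\mathfrak p\le(1+\delta)T}\xi(\mathrm{Frob}_{\mathfrak p})\ll T\exp\big(-c_1\sqrt{(\log T)/n}\big).$$
*Here $c_1=c_1(\ell)>0$, and $\mathfrak p$ runs over the degree one primes of $E$ unramified in $E_\xi$.*

*Proof.* Let $\log Y\ge10n(\log d)^2$. By [LO, Theorem 1.3], each element of $\mathrm{Gal}(E_\xi/E)$ is the Frobenius of
$$\ell^{-1}\mathrm{Li}(Y)+O\Big(Y^\beta+Y\exp\big(-c'\sqrt{(\log Y)/n}\big)\Big)$$
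primes of norm at most $Y$, with $c'>0$ absolute. The term $Y^\beta$ occurs only if the zeta function of $E_\xi$ has an exceptional zero $\beta$, which is then real and simple.

The quotient of the zeta functions of $E_\xi$ and $\mathbb Q(\zeta)$ is a product of entire Hecke $L$-functions of nontrivial characters of odd order. These occur in complex conjugate pairs, so the quotient has even order at $\beta$. Hence $\beta$ is a zero of the zeta function of $\mathbb Q(\zeta)$, and $1-\beta\gg1$. Primes of degree greater than one contribute $O(n\sqrt T)$. ∎

**Proposition 5.2.** *Let $k\ge1$ with $\ell^k\le e^{L/60}$. Let $J\subseteq A$ have size $k+1$, let $b\in B$, let $u\in\mathbb F^J$ be nonconstant, and let $y'\in\Omega_J$. Define $g_{y'}$ on $\Omega_J\times\Omega_b$ by*
$$g_{y'}(y,x)=\Theta_\Phi(\varphi_{p(x)})$$
*if the governing cocycle $\Phi$ for $(y',y,u)$ exists, and by $g_{y'}(y,x)=0$ otherwise. Then*
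$$\|g_{y'}\|_\square^{2^{k+2}}\ll T_0^{-1/2}.$$

*Proof.* The left side equals
$$\mathbb E_{y^0,y^1\in\Omega_J}\Big|\mathbb E_{x\in\Omega_b}\prod_{\varepsilon\in\{0,1\}^J}\mathcal C^{|J|-|\varepsilon|}g_{y'}(y^\varepsilon,x)\Big|^2.$$
By (5.1), the pairs with $p(y_j^1)\in\{p(y_j^0),p(y'_j)\}$ for some $j$ contribute $O(T_0^{-1/2})$. Fix any other pair. We may assume that the governing cocycle $\Phi^\varepsilon$ for $(y',y^\varepsilon,u)$ exists for every $\varepsilon$. The inner product is then $\Theta(\varphi_{p(x)})$, for the class function
$$\Theta=\prod_\varepsilon\mathcal C^{|J|-|\varepsilon|}\Theta_{\Phi^\varepsilon}.$$

Let $E$ be the compositum of $\mathbb Q(\zeta)$ and the fields of the $2k+2$ characters $y_j^0/y_j'$ and $y_j^1/y'_j$. For $x\in\Omega_b$, we have $\Theta(\varphi_{p(x)})=0$ unless $p(x)$ splits completely in $E$.

On $G_E$ each $\Phi^\varepsilon$ is a homomorphism. There, $\Theta_{\Phi^\varepsilon}(g)$ is the average of $e(\Phi^\varepsilon(g)(f))$ over the $f\in\bar\Lambda$ with constant term $1$. Hence $\Theta|_{G_E}$ is an average of characters
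$$\xi(g)=e\Big(\sum_\varepsilon(-1)^{|J|-|\varepsilon|}\Phi^\varepsilon(g)(f_\varepsilon)\Big),$$
where every $f_\varepsilon$ has constant term $1$.

*Each such $\xi$ is nontrivial.* Relabel $J=\{1,\dots,k+1\}$ so that $u_1\ne u_2$. Choose $\tau_j\in I_{p(y_j^1)}$ with $\bar y_j^1(\tau_j)=1$, and put
$$\sigma=[\tau_{k+1},[\dots,[\tau_2,\tau_1]\dots]],$$
where $[g,h]=ghg^{-1}h^{-1}$. Since $E/\mathbb Q$ is abelian, $\sigma\in G_E$.

If some $\varepsilon_j=0$, then $\tau_j$ has trivial image under the homomorphism to $Q\rtimes\mathbb F^J$ attached to $\Phi^\varepsilon$. So $\Phi^\varepsilon(\sigma)=0$.

If $\varepsilon=(1,\dots,1)$, then $\tau_j$ acts as $1+t_j$ and $\Phi^\varepsilon(\tau_j)=u_jt^*_{J\setminus\{j\}}$. A cocycle for an abelian action satisfies
$$\Phi([g,h])=(g-1)\Phi(h)-(h-1)\Phi(g).$$
Therefore $\Phi^\varepsilon([\tau_2,\tau_1])=(u_1-u_2)t^*_{J\setminus\{1,2\}}$, and then $\Phi^\varepsilon(\sigma)=(u_1-u_2)t^*_\emptyset$. It follows that $\xi(\sigma)=e(u_1-u_2)\ne1$.

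The field $E_\xi$ has degree $n\le\ell^{2k+4}\ll e^{L/30}$. It lies in the compositum of $\mathbb Q(\zeta)$ and a Galois $\ell$-extension of $\mathbb Q$ ramified only at the primes of $y',y^0,y^1$. It is thus tamely ramified, and $\log d\ll nke^{0.08L}$. Hence
$$n(\log d)^2\ll L^2e^{0.26L}=o(\log T_b),$$
and Lemma 5.1 applies.

As $\Theta$ is a class function, $\sum_{x\in\Omega_b}\Theta(\varphi_{p(x)})$ is $(\ell-1)/[E:\mathbb Q]$ times an average of the sums in Lemma 5.1 with $T=T_b$. By (5.1), the inner mean is $O(\exp(-e^{0.1L}))$, which suffices. ∎

## 6. The Rédei matrix

Write a point of $\Omega$ as $x=(x^\flat,z)$, where $z=(x_i)_{i\in C}$. Call an entry $M_{ij}$ *free* if $i\ne j$ and at least one of $i,j$ lies in $C$. The other off-diagonal entries depend only on $x^\flat$. Let $\mathfrak d(x^\flat)$ be the distance, in the norm $\|\cdot\|_1$, between the uniform law and the law of the free entries given $x^\flat$.

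**Lemma 6.1.** *$\mathbb E\,\mathfrak d(x^\flat)$ is negligible.*

*Proof.* By Fourier inversion, it suffices to show that
$$\mathbb E_{x^\flat}\Big|\mathbb E_z\,e\Big(\sum a_{ij}M_{ij}\Big)\Big|\tag{6.1}$$
is negligible for each nonzero array $(a_{ij})$ supported on the free entries. There are at most $\ell^{r^2}$ such arrays.

For a prime $q$, let $\kappa_q:G_{\mathbb Q(\zeta)}\to\mathbb F$ be the Kummer character of $q^{1/\ell}$. The power residue symbol gives a bijection $x\mapsto\mathfrak p_x$ from the marked primes over $p\equiv1\pmod\ell$ to the primes of $\mathbb Q(\zeta)$ over $p$, such that
$$\bar x(\varphi_q)=\kappa_q(\mathrm{Frob}_{\mathfrak p_x})\qquad(q\ne p).$$

If $y_1,\dots,y_s$ are marked primes over distinct primes, then the $2s$ characters $\bar y_i,\kappa_{p(y_i)}$ of $G_{\mathbb Q(\zeta)}$ are linearly independent. Indeed, each of the two families is independent. Complex conjugation fixes the first family and negates the second, and $\ell$ is odd.

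*Case 1: $a_{ij}=0$ whenever $i$ and $j$ are both large.* The inner mean in (6.1) factors over $j\in C$. Some factor is the mean of $e(\theta(\mathrm{Frob}_{\mathfrak p_x}))$ over $x\in\Omega_j$, where
$$\theta=\sum_{i\text{ small}}(a_{ji}\bar x_i+a_{ij}\kappa_{p_i})\ne0.$$
Here $n=\ell(\ell-1)$, $\log d\ll Le^{0.025L}$ and $\log T_j\ge e^{0.36L}$. This factor is negligible by Lemma 5.1 and (5.1).

*Case 2: $a_{ij}\ne0$ for some large $i,j$.* Replace the absolute value in (6.1) by a unimodular function of $x^\flat$. Fix all coordinates except $i$ and $j$, and relabel so that $T_i<T_j$. Since one of the two indices lies in $C$, it suffices to show that $\mathcal S/(|\Omega_i||\Omega_j|)$ is negligible, where
$$\mathcal S=\sum_{y\in\Omega_i}\Big|\sum_{x\in\Omega_j}\beta_x\,\xi_y(\mathfrak p_x)\Big|,\qquad|\beta_x|\le1.$$
Here $\xi_y=e(a_{ji}\bar y+a_{ij}\kappa_{p(y)})$, viewed as a ray class character of $\mathbb Q(\zeta)$ modulo $\ell^2p(y)$. By the independence above, $\xi_y\bar\xi_{y'}$ is nontrivial when $p(y)\ne p(y')$.

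A weak form of Landau's Pólya–Vinogradov inequality [La] states that
$$\sum_{N\mathfrak n\le Y}\xi(\mathfrak n)\ll N\mathfrak m\cdot Y^{1-1/\ell}$$
for a nontrivial ray class character $\xi$ of $\mathbb Q(\zeta)$ modulo $\mathfrak m$. Take $h=2\ell^2$ and $Y=(2T_j)^h$. For $\xi=\xi_y\bar\xi_{y'}$ with $p(y)\ne p(y')$, this bound is $O(Y/T_i)$.

Apply Hölder's inequality, expand the $h$-th power, and apply Cauchy–Schwarz in $\mathfrak n$. For some coefficients $|\beta'_{\mathfrak n}|\le h!$ and $|\alpha_y|=1$, we get
$$\begin{aligned}\mathcal S^h&\ll T_i^{h-1}\sum_{N\mathfrak n\le Y}\beta'_{\mathfrak n}\sum_y\alpha_y\xi_y(\mathfrak n)\\&\ll T_i^{h-1}Y^{1/2}\Big(\sum_{y,y'}\Big|\sum_{N\mathfrak n\le Y}\xi_y\bar\xi_{y'}(\mathfrak n)\Big|\Big)^{1/2}\ll T_i^{h-1/2}Y.\end{aligned}$$
So $\mathcal S\ll T_iT_jT_0^{-1/(2h)}$, and (5.1) finishes the proof. ∎

Call $M$ *generic* if both of the following hold:

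- no nonconstant vector in $U_1$ is constant on $A$ or constant on $C$;
- no nonzero vector in $W_1$ vanishes on $C$.

Call a type generic if its matrix $M$ is generic.

**Lemma 6.2.** *Assume $A$ and $C$ are nonempty. Fix the non-free off-diagonal entries of $M$ arbitrarily, choose the free entries independently and uniformly, and impose $M\mathbf 1=0$.*

*(a) Suppose that $\mathbf 1,u_1,\dots,u_h$ have linearly independent restrictions to $C$, and that $w_1,\dots,w_h$ do too. Then*
$$\mathbb P(Mu_j=0\text{ and }w_jM=0\text{ for all }j)\le\rho_h:=\ell^{-hr-h(r-1-h)}.$$

*(b) The probability that $M$ is not generic is $O(\ell^{-|A|}+\ell^{r-2|C|})$.*

*(c) The law of $\dim\ker M-1$ is within $O(\ell^{r-2|C|})$ of the law (2.1) in $\|\cdot\|_1$.*

*Proof.* The rows are independent, and the rows indexed by $C$ are uniform in $\mathbf 1^\perp$.

(a) We have $(Mu_j)_i=\sum_{m\ne i}M_{im}(u_{j,m}-u_{j,i})$. For fixed $i$, the $h$ vectors $(u_{j,m}-u_{j,i})_{m\in C\setminus\{i\}}$ are linearly independent. So all $Mu_j$ vanish with probability $\ell^{-hr}$.

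Condition on this event and on the rows outside $C$. The rows in $C$ are now independent and uniform in a space of dimension $r-1-h$. So all $w_jM$ vanish with probability at most $\ell^{-h(r-1-h)}$.

(b) We use a union bound over three kinds of vectors.

- At most $\ell^{r-|A|+1}$ vectors are constant on $A$ and nonconstant on $C$. Each lies in $U_1$ with probability $\ell^{-r}$, as in (a).
- At most $\ell^{r-|C|+1}$ nonconstant vectors are constant on $C$. Each is killed by the rows in $C$ with probability $\ell^{-|C|}$.
- At most $\ell^{r-|C|}$ nonzero vectors $w$ vanish on $C$. For each, $wM$ vanishes on $C$ with probability $\ell^{-|C|}$.

(c) By the last count, the rows outside $C$ are linearly independent with probability $1-O(\ell^{r-2|C|})$. Given this, the rank has the same law as the rank of $r$ independent uniform vectors in $\mathbb F^{r-1}$, conditioned on the first $r-|C|$ being linearly independent. The latter event has probability $1-O(\ell^{-|C|})$.

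Without conditioning, those $r$ vectors have rank $r-1-n$ with probability
$$\frac{\gamma_r\gamma_{r-1}}{\ell^{n(n+1)}\gamma_n\gamma_{n+1}\gamma_{r-1-n}}=\mu(n_1=n)\big(1+O(\ell^{n-r})\big).$$
Summing over $n$ proves (c). ∎

## 7. Equidistribution in a box

For a $k$-type $\mathfrak t$ and a tensor $\Gamma=\sum_jw_j\otimes u_j\in W_k\otimes(U_k/\mathbb F\mathbf 1)$, put $\Gamma(x)=\sum_j\langle w_j,u_j\rangle_k$ for $x$ of type $\mathfrak t$. These tensors index the characters of the group of pairings on $W_k\times(U_k/\mathbb F\mathbf 1)$.

**Proposition 7.1.** *Suppose that $1\le k<|A|$, that $\ell^k\le e^{L/60}$, and that $B\ne\emptyset$. Then*
$$\sum_{\mathfrak t\text{ generic}}\ \sum_{\Gamma\ne0}\Big|\mathbb E_{x\in\Omega}\,1_{x\text{ has type }\mathfrak t}\;e(\Gamma(x))\Big|\ll\ell^{-|B|/2}+\text{negligible}.$$

*Proof.* Let $\Sigma_h$ be the contribution of the tensors of rank $h$, where $1\le h<r$. It suffices to show that
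$$\Sigma_h^2\le4\ell^{-h|B|}+\text{negligible}.\tag{7.1}$$

**Step 1: Cauchy–Schwarz.** For each $h$-dimensional subspace of $\mathbb F^r/\mathbb F\mathbf 1$, fix a tuple $\mathbf u=(u_1,\dots,u_h)$ of vectors in $\mathbb F^r$ lifting a basis. There are at most $2\ell^{h(r-1-h)}$ such subspaces. Every $\Gamma$ of rank $h$ is uniquely $\sum_jw_j\otimes u_j$, with $\mathbf u$ one of these tuples, $u_j\in U_k$, and $w_1,\dots,w_h\in W_k$ linearly independent.

Call $(\mathbf u,\mathbf w)$ *admissible* if $\mathbf 1,u_1,\dots,u_h$ are independent on $A$ and on $C$, and $w_1,\dots,w_h$ are independent on $C$. Generic types give only admissible pairs. Hence
$$\Sigma_h=\sum_{(\mathbf u,\mathbf w)\text{ admissible}}\mathbb E_xF_{\mathbf u,\mathbf w}(x),$$
where $F_{\mathbf u,\mathbf w}$ is defined as follows. If $x$ has a generic type $\mathfrak t$ with all $u_j\in U_k$ and all $w_j\in W_k$, then
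$$F_{\mathbf u,\mathbf w}(x)=\omega(\mathfrak t,\mathbf u,\mathbf w)\,e\Big(\sum_j\langle w_j,u_j\rangle_k\Big),$$
where the unimodular constant $\omega$ removes the absolute value. Otherwise $F_{\mathbf u,\mathbf w}(x)=0$.

There are at most $2/\rho_h$ admissible pairs. Group them by $\mathbf u$ and by the coordinates of the $w_j$ outside $B$. There are at most $2\ell^{-h|B|}/\rho_h$ groups. Apply Cauchy–Schwarz to the sum over groups and the mean over $x^\flat$:
$$\Sigma_h^2\le\frac{2\ell^{-h|B|}}{\rho_h}\sum_{\mathbf u,\mathbf w,\mathbf w'}\mathbb E_{x^\flat,z,z'}\,F_{\mathbf u,\mathbf w}(x^\flat,z)\,\overline{F_{\mathbf u,\mathbf w'}(x^\flat,z')}.\tag{7.2}$$
Here both pairs are admissible, and $\mathbf w,\mathbf w'$ agree outside $B$. Both $1/\rho_h$ and the number of terms are $\exp(O(L^2))$.

**Step 2: diagonal terms.** If $F_{\mathbf u,\mathbf w}(x)\ne0$, then $Mu_j=0$ and $w_jM=0$ for all $j$. Lemma 6.2(a) gives
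$$|\mathbb E_zF_{\mathbf u,\mathbf w}(x^\flat,z)|\le\rho_h+\mathfrak d(x^\flat).$$
By Lemma 6.1, each term with $\mathbf w=\mathbf w'$ is at most $\rho_h^2$ plus a negligible quantity. These terms contribute at most $4\ell^{-h|B|}$ plus a negligible quantity to (7.2).

**Step 3: off-diagonal terms.** It remains to show that each term with $\mathbf w\ne\mathbf w'$ is negligible. Choose $b\in B$ such that $w_{j,b}\ne w'_{j,b}$ for some $j$. By admissibility, the vector
$$u^*=\sum_j(w_{j,b}-w'_{j,b})\,u_j$$
is nonconstant on $A$. Choose $J\subseteq A$ of size $k+1$ on which $u^*$ is nonconstant, and put $I=J\cup\{b\}$.

Fix $z$, $z'$ and the coordinates of $x^\flat$ outside $I$. For two $k$-types $\mathfrak t,\mathfrak t'$, let $\mathcal Y\subseteq\Omega_I$ be the set on which $(x^\flat,z)$ has type $\mathfrak t$ and $(x^\flat,z')$ has type $\mathfrak t'$. On $\mathcal Y$, the product in (7.2) is either identically zero or a unimodular constant times $e(f)$, where
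$$f=\sum_j\langle w_j,u_j\rangle_k(x^\flat,z)-\sum_j\langle w'_j,u_j\rangle_k(x^\flat,z').$$
By (3.2) there are $\exp(O(L^4))$ pairs of types. So it suffices to show, in the second case, that $\mathbb E_{\Omega_I}1_{\mathcal Y}e(f)$ is negligible.

Take $x^0,x^1\in\Omega_I$ with all $x^\varepsilon\in\mathcal Y$. Apply Lemma 4.2(b) once with $z$ and once with $z'$. The quantities $s_i(u_j)$ are the same in both applications, because they do not depend on coordinates outside $I$. Also $w_{j,i}=w'_{j,i}$ for $i\in J$, because $J\cap B=\emptyset$. Therefore
$$\partial_If=\sum_j\sum_{i\in I}(w_{j,i}-w'_{j,i})\,s_i(u_j)=s_b(u^*).$$

Let $g=g_{x_J^0}$ be the function of Proposition 5.2 for the vector $u^*|_J$. By the centrality in Lemma 4.2(b),
$$e(s_b(u^*))=g(x_J^1,x_b^1)\,\overline{g(x_J^1,x_b^0)}.$$
By Lemma 4.2(a), the vertex $x^1$ lies in $\mathcal Y$ whenever all the other vertices do. Consequently
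$$\|1_{\mathcal Y}e(f)\|_\square^{2^{k+2}}=\mathbb E_{x^0}\mathbb E_{x^1}\;g(x_J^1,x_b^1)\,\overline{g(x_J^1,x_b^0)}\prod_{\varepsilon\ne(1,\dots,1)}1_{\mathcal Y}(x^\varepsilon).$$

For fixed $x^0$, every factor except the first omits at least one coordinate of $x^1$. By (2.3), the inner mean is at most $\|g\|_\square$ in absolute value. A second use of (2.3), together with Proposition 5.2, gives
$$|\mathbb E\,1_{\mathcal Y}e(f)|^{4^{k+2}}\ll T_0^{-1/2}.$$
Finally, $4^k\le\ell^{1.27k}\le e^{0.022L}$, whereas $\log T_0=e^{0.025L}$. So $\mathbb E\,1_{\mathcal Y}e(f)$ is negligible. This proves (7.1). ∎

Let $\Delta(\Omega)=\sum_H|\mathbb P_{x\in\Omega}(H(K)\cong H)-\mu(H)|$.

**Proposition 7.2.** *For every box,*
$$\Delta(\Omega)\ll r\Big(3^{-|A|}+3^{-|B|/2}+(4/3)^{r-2|C|}\Big)+(\log X)^{-1/30}.$$

*Proof.* Since $\Delta(\Omega)\le2$, we may assume that $A,B\neq\emptyset$ and $2|C|>r$. Put
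$$m=\min\big(|A|,\lfloor L/(60\log\ell)\rfloor\big).$$
Let $\nu_k$ and $\mu_k$ be the laws of $(n_1,\dots,n_k)$ on $\Omega$ and under $\mu$. Lemmas 6.1 and 6.2(c) give
$$\|\nu_1-\mu_1\|_1\ll\ell^{r-2|C|}+\text{negligible}.$$

Let $1\le k<m$. The $\|\cdot\|_1$-distance from a law on a finite abelian group to the uniform law is at most the sum of the absolute values of its nontrivial Fourier coefficients. So Proposition 7.1 bounds the distance from uniformity of the $k$-th pairing conditioned on the type, averaged over generic types. A uniform pairing gives $n_{k+1}$ the law $P(\,\cdot\mid n_k)$, by Lemma 3.3. The mass of the nongeneric types is bounded by Lemmas 6.1 and 6.2(b). Hence
$$\|\nu_{k+1}-\mu_{k+1}\|_1\le\|\nu_k-\mu_k\|_1+O\big(\ell^{-|A|}+\ell^{-|B|/2}+\ell^{r-2|C|}\big)+\text{negligible}.$$

A module with $n_m=0$ is determined by $n_1,\dots,n_m$. Thus
$$\Delta(\Omega)\le2\|\nu_m-\mu_m\|_1+2\mu(n_m>0).$$
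By (2.2), the last term is $O(\ell^{-2|A|}+e^{-L/30})$. Since $m\le r$ and $\ell\ge3$, the proposition follows. ∎

## 8. Proof of Theorems 1 and 2

Both theorems are trivial for bounded $X$. Each field corresponds to exactly $\ell-1$ tuples of marked primes with $p_1<\dots<p_r$, so we count tuples.

Apart from the factor at $\ell$, their generating series is $\prod_{p\equiv1\,(\ell)}(1+(\ell-1)p^{-s})$. This is the zeta function of $\mathbb Q(\zeta)$ times an Euler product that converges absolutely for $\Re s>1/2$. The classical count of ideals therefore gives
$$N(Y)=c_2Y+O(Y^{1-c_3})\qquad\text{with }c_2,c_3>0.\tag{8.1}$$

**Covering by boxes.** Fix $r\le2L$, and consider the boxes all of whose points have height at most $X$. They are disjoint. A tuple of height at most $X$ lying in none of them has either two primes in the same interval, or height greater than $X(1+\delta)^{-r}$. By (8.1), the number of such tuples is
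$$\ll\sum_{p\le X}\ \sum_{p<q\le(1+\delta)p}\frac X{pq}+r\delta X+X^{1-c_3}\ll\frac X{(\log X)^4}.\tag{8.2}$$

**Weighted counts.** Let $g$ be a function from the primes to $[0,4/3]$. Put $\sigma_g=\sum g(p(x))/p(x)$, summed over the marked primes with $p(x)\le X$. For every $r\ge1$,
$$\sum_{\substack{\text{tuples}\\ \sqrt X<p_1\cdots p_r\le X}}\ \prod_ig(p_i)\ll\frac X{\log X}\cdot\frac{\sigma_g^{\,r-1}}{(r-1)!}.\tag{8.3}$$
To see this, insert the factor $2\sum_i\log p_i/\log X\ge1$, and sum over the distinguished prime using Chebyshev's bound. For $r\le2L$, the tuples with $p_1\cdots p_r\le\sqrt X$ contribute $O(X^{2/3})$ by (8.1).

Put
$$Z_r=\frac X{\log X}\cdot\frac{L^{r-1}}{(r-1)!}.$$
For $r\le2L$ we have $Z_r\ge X/\log X$. Taking $g=1$, so that $\sigma_g=L+O(1)$, gives $N_r(X)\ll Z_r$ in this range.

Each of the three exponentials in Proposition 7.2 has the form $\prod_ig(p_i)$. By Mertens' theorem in progressions, $\sigma_g=\theta L+O(1)$ with the following values of $\theta$.

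| Weight | $\theta$ |
|---|---|
| $3^{-\lvert A\rvert}$ | $1-\frac23(0.08-0.025)$ |
| $3^{-\lvert B\rvert/2}$ | $1-(1-3^{-1/2})(0.36-0.27)$ |
| $(4/3)^{r-2\lvert C\rvert}$ | $\frac43\cdot0.36+\frac34\cdot0.64$ |

All three values are less than $0.965$, and $r\cdot0.965^r\ll(29/30)^r$. Multiply the bound of Proposition 7.2 by $|\Omega|$ and sum over the boxes. Using (8.2) and (8.3), we obtain
$$\Delta_r(X)\ll\Big((29/30)^r+(\log X)^{-1/30}\Big)Z_r\qquad(1\le r\le2L).\tag{8.4}$$

**Proof of Theorem 1.** The sum of (8.4) over $r\le2L$ is
$$\ll\frac X{\log X}\Big(e^{29L/30}+e^L(\log X)^{-1/30}\Big)\ll\frac X{(\log X)^{1/30}}.$$
By (8.1) and (8.3) with $g=1$, the number of fields with $r>2L$ is
$$\ll\sqrt X+\frac X{\log X}\,2^{-2L}e^{2L}\ll X(\log X)^{1-2\log2}.$$
Since $2\log2-1>1/30$, this proves (1.1). ∎

**Proof of Theorem 2.** For $1\le r\le2L$ we have the Sathe–Selberg type bound $N_r(X)\gg Z_r$ (see [KP, Lemma 10.5], or the Selberg–Delange method [Te, Chapter II.6]). In this range, both $(29/30)^r$ and $(\log X)^{-1/30}$ are at most $e^{-r/60}$. The theorem follows from (8.4). ∎
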